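\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\mrd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Subcritical non-linear heat equations at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
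\maketitle

\begin{abstract}
We study $\partial_tA=\Delta A-|A|^{p-1}A$ on $\R^n$ with scaling-subcritical random initial data at large times or, equivalently, at strong coupling. We show that the solution decays exactly at the self-similar rate and has non-degenerate, non-Gaussian subsequential scaling limits. For a range of Gaussian free fields, including the three-dimensional free field for the cubic equation, these limits are measurable functions of the initial condition, and we determine the autocorrelation exponent. For white noise and every subcritical power $1<p<1+4/n$, the limits are instead \emph{independent} of the initial condition. In this case the solution is polynomially noise sensitive and its autocorrelation decays with an anomalous exponent. The proofs use no small parameter and no expansion.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

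This article concerns the heat equation with absorption
\begin{equation}\label{eq:A}
\partial_tA=\Delta A-|A|^{p-1}A\qquad\text{on }(0,\infty)\times\R^n\;,
\end{equation}
where $n\ge1$, $p>1$, $A$ is real-valued, and the initial condition is a rough random field $X$. We write $A[f]$ for the solution started from a function $f$, and $A_t=A(t,\cdot)$.

For $p=2k+1$, equation \eqref{eq:A} belongs to the class for which Chevyrev and Mirsajjadi \cite{CM25,CM26} prove local well-posedness on the torus throughout the scaling-subcritical regime. Their solutions are perturbations of the linear heat flow. We ask what becomes of the solution once the non-linearity has taken over, and whether it is then still determined by its initial condition.

\paragraph{Scaling.}
Set
\[
\alpha=\frac2{p-1}\;,
\]
so that $\alpha=1/k$ when $p=2k+1$. For $L>0$ one has $L^\alpha A_{L^2t}[f](Lx)=A_t[L^\alpha f(L\,\cdot)](x)$. Suppose that $L^{\gamma/2}X(L\,\cdot)$ has the same law as $X$. Then observing the solution at length scale $L$ amounts to replacing $X$ by
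\begin{equation}\label{eq:scaling}
\lambda X\;,\qquad \lambda=L^{\alpha-\gamma/2}\;.
\end{equation}
After dividing the solution by $\lambda$, this is the same as keeping $X$ and multiplying the non-linearity by $\lambda^{p-1}$. The problem is subcritical if $\gamma<2\alpha$. The coupling then vanishes at small scales, which is what the local theory uses, and it diverges at large scales. We are interested in the limit $\lambda\to\infty$.

\paragraph{Random fields.}
We consider two families of initial conditions, with regularisations $X^\e$ at scale $\e>0$.

\begin{assumption}\label{ass}
One of the following holds.
\begin{itemize}[leftmargin=4em]
\item[(WN)] $X$ is white noise on $\R^n$ and $\gamma:=n<2\alpha$, that is, $p<1+4/n$. The field $X^\e$ is obtained by averaging $X$ over the cubes $\e(i+[0,1)^n)$, $i\in\Z^n$.
\item[(GFF)] $X$ is the Gaussian free field of dimension $d=2+\gamma$, that is, the centred Gaussian field with covariance $|x-y|^{-\gamma}$, and
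\[
0<\gamma<2\min\{\alpha,n-\alpha\}\;.
\]
Here $X^\e=\e^{-n}\chi(\cdot/\e)*X$, where $\chi\ge0$ is smooth, is supported in the unit ball and has integral one.
\end{itemize}
\end{assumption}

Case (WN) is the whole subcritical regime for white noise. If $p=2k+1$ and $(n,k)\ne(1,1)$, then $\alpha\le n/2$, and (GFF) is the whole subcritical range $2<d<2+2/k$ of \cite{CM26}. The cubic equation falls under (GFF) for the usual free field on $\R^3$, and under (WN) for white noise on $\R$.

\paragraph{Main results.}
The first theorem describes the solution at large times. Its bounds are uniform in the regularisation.

\begin{theorem}\label{thm:exponents}
Suppose Assumption~\ref{ass} holds and let $A^\e=A[X^\e]$. There exist $t_0,\kappa>0$ such that the following bounds hold uniformly in $\e\in(0,1]$, $t\ge t_0$ and $x\in\R^n$.
\begin{enumerate}[label=(\roman*)]
\item In both cases, $\E[A^\e_t(x)^2]\asymp t^{-\alpha}$.
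\item In case (GFF), $t^{\alpha/2}\,\E[A^\e_t(x)X^\e(x)]\asymp t^{-\gamma/4}$.
\item In case (WN),
\[
0\le t^{\alpha/2}\,\E[A^\e_t(x)X^\e(x)]\lesssim t^{-n/4-\kappa}\;.
\]
Moreover, let $\tilde X=\rho X+\sqrt{1-\rho^2}\,X'$, where $X'$ is an independent copy of $X$, and let $\tilde A^\e=A[\tilde X^\e]$. Then, uniformly in $\rho\in[0,1]$,
\begin{equation}\label{eq:sensitive}
0\le t^{\alpha}\,\E[A^\e_t(x)\tilde A^\e_t(x)]\lesssim t^{-\kappa(1-\rho)}\;.
\end{equation}
\end{enumerate}
\end{theorem}

The second theorem describes the strong coupling limits. We give $C((0,\infty)\times\R^n)$ the topology of locally uniform convergence.

\begin{theorem}\label{thm:limits}
Suppose Assumption~\ref{ass} holds. Let $\lambda_j\to\infty$ and $0<\e_j\le\lambda_j^{-1/(\alpha-\gamma/2)}$, and set $A^j=A[\lambda_jX^{\e_j}]$. Then the pairs $(X,A^j)$ are tight. Let $(X,A^\infty)$ be any subsequential limit in law.
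\begin{enumerate}[label=(\roman*)]
\item $A^\infty$ is a centred, spatially stationary, non-Gaussian solution of \eqref{eq:A}. For every $t>0$ one has $\E[A_t^\infty(x)^2]\asymp t^{-\alpha}$, and $\E[A^\infty_t(0)A^\infty_t(x)]\to0$ as $|x|\to\infty$.
\item In case (GFF), every subsequence of $(A^j)$ has a further subsequence which converges in probability. In particular, $A^\infty$ is a measurable function of $X$.
\item In case (WN), $A^\infty$ is independent of $X$. In particular, no subsequence of $(A^j)$ converges in probability.
\end{enumerate}
\end{theorem}

The flow of \eqref{eq:A} preserves order and is a contraction in every $L^q(\R^n)$. Nevertheless, by \eqref{eq:sensitive}, refreshing an arbitrarily small fraction of the white noise decorrelates the solution at large times. The mechanism is not specific to Gaussian data. Theorem~\ref{thm:iid} proves the lower bound on the variance and the anomalous decay of the correlation with the data for every non-degenerate symmetric i.i.d.\ initial condition of finite variance.

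\begin{remark}
Two questions are left open. We do not prove that the law of $A^\infty$ is independent of the subsequence. We also do not treat free fields with $2n-2\alpha\le\gamma<n$, a range which is non-empty only when white noise is subcritical. We expect a crossover between the two behaviours in that range.
\end{remark}

\begin{remark}
For $p>2$, the dichotomy in Theorem~\ref{thm:limits} passes to the Allen--Cahn equation $\partial_tB=\Delta B+B-|B|^{p-1}B$ with the same data. Indeed, $|B_s|\lesssim s^{-\alpha/2}$ for $s\le1$, and $\alpha<2$. Hence $|B_s-A_s|\lesssim s^{1-\alpha/2}$ uniformly in space and in the data. Restarting the Allen--Cahn flow from $A_s$ and letting $s\downarrow0$ expresses $B$ as a fixed continuous function of $A$.
\end{remark}

\subsection{Method of proof}

We use three properties of \eqref{eq:A}: monotonicity, a bound $|A_t|\lesssim t^{-\alpha/2}$ which holds for all data, and a local version of this bound.

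The lower bound on the variance comes from subcriticality. If the solution stays far below $t^{-\alpha/2}$ over many scales, then perturbations of it are hardly damped. Their accumulated effect then forces the solution to be large again.

The main new argument concerns white noise. We measure the influence of the data in a cube on the solution at a much later time in two ways: by the effect of a typical configuration, and by the effect of setting the data to $+\infty$. Proposition~\ref{prop:compare} shows that the second is controlled by the first. Its proof imitates the value $+\infty$ by an event of positive probability, and absorbs the error by increasing the data slightly on all surrounding annuli. Consequently, the contribution of a cube to the solution is bounded by a fixed multiple of its standard deviation, at least on suitable scales. By the central limit theorem, it cannot be close to the sum of the contributions of many small subcubes. A fixed fraction of the linear dependence on the data is therefore lost at each change of scale.

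For the free field, we decompose $X$ into independent pieces localised in space and scale. The effect of resampling a piece is bounded in $L^1(\P)$ by a spectral gap inequality, and in $L^\infty(\P)$ by the deterministic estimates. The resulting bound is summable over scales. It shows that $A_t$ depends essentially only on the scales of $X$ near $\sqrt t$.

\subsection{Related works and motivations}

The closest mathematical works concern regimes in which the solution is Gaussian to leading order. Besides the local theory \cite{CM25,CM26}, Hairer, L\^e and Rosati \cite{HLR23} treat the Allen--Cahn equation with small, rapidly mixing data, where fronts emerge from the nodal set of a Gaussian field. Gabriel, Rosati and Zygouras \cite{GRZ25} and Castillo and Dunlap \cite{CD25} obtain Gaussian limits at criticality under logarithmically weak coupling. The domination of the Malliavin derivative by the heat kernel, which we use in Lemma~\ref{lem:start}, is a key tool in \cite{CD25}. Piernot and Ying \cite{PY26} prove a central limit theorem for supercritical data. Limits involving new Gaussian randomness also arise from variance blow-up \cite{Hai25}. We are not aware of earlier results on the large-scale behaviour of \eqref{eq:A} with subcritical random data.

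One motivation is the theory of phase ordering, where the normalised correlation between a field and its initial condition is a basic observable. For short-range data and growth law $\sqrt t$, the bound of Fisher and Huse \cite{FH88} (see also \cite{YRD96}) says that it decays at least like $t^{-n/4}$. For data with covariance $|x|^{-\gamma}$ and $\gamma$ small enough, Bray, Humayun and Newman \cite{BHN91} predict the decay $t^{-\gamma/4}$. These works concern quenches into the ordered phase. For equation \eqref{eq:A}, Theorem~\ref{thm:exponents} establishes the second law and shows that the exponent in the first bound is never sharp.

A second motivation is spontaneous stochasticity, the survival of vanishingly small randomness in a singular limit of a deterministic equation \cite{TBM20}. Theorem~\ref{thm:limits}(iii) gives an instance for the gradient flow of a convex energy. In probability, the corresponding notions are noise sensitivity \cite{BKS99} and black noise, known for percolation \cite{SS11}, the directed landscape \cite{HP24} and the stochastic heat flow \cite{GT25}. The idea that alternating averaging with a non-linear map destroys linear dependence goes back to the hierarchical examples of Tsirelson and Vershik \cite{TV98}. Sprinkling and finite energy arguments are standard in percolation. What is specific to the present work is Proposition~\ref{prop:compare}, which makes these ideas applicable to a PDE with no hierarchical structure and with infinite speed of propagation.

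\subsection{Notations and preliminaries}

\textbf{Relations.} The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $n,p,\gamma,\chi$. Further dependence is shown by subscripts.

\medskip\noindent
\textbf{Functions.} We write $B(x,r)$ for the open ball, $\CP_t=e^{t\Delta}$ for the heat semigroup and $G_t$ for its kernel. Integrals without a domain are over $\R^n$. Let $\CX$ be the space of measurable functions on $\R^n$ which are bounded in absolute value by a polynomial. We set
\[
m(t)=((p-1)t)^{-\alpha/2}\;,\qquad\beta=\frac p{p-1}\;,\qquad U_\ell[f](x)=\ell^\alpha A_{\ell^2}[f](x)\;.
\]
Thus $m'=-m^p$ and $pm(t)^{p-1}=\beta/t$.

\medskip\noindent
\textbf{Probability.} The norm $\|\cdot\|_{L^q}$ is that of $L^q(\P)$, and $\Pi_j$ is the projection onto the $j$-th Wiener chaos. With $\theta=\min\{p-1,1\}/2$, every random variable with $|U|\le m(1)$ satisfies
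\begin{equation}\label{eq:theta}
\||U|^{p-1}\|_{L^2}\lesssim(\E U^2)^\theta\;.
\end{equation}
We use the following classical facts. By Harris' inequality \cite{BLM13}, increasing events are positively correlated under a product measure on $\R^N$. Conditioning on an increasing (decreasing) event therefore makes the measure stochastically larger (smaller). By Strassen's theorem \cite{Str65}, stochastically ordered measures on $\R^N$ admit an ordered coupling. Finally, let $F\in L^2(\P)$ be a function of countably many independent variables $\zeta_i$, and let $F^i$ be obtained by resampling $\zeta_i$. The Efron--Stein inequality \cite{BLM13} states that, for every set $S$ of indices,
\begin{equation}\label{eq:ES}
\big\|F-\E[F\mid\zeta_i,\,i\notin S]\big\|_{L^2}^2\le\sum_{i\in S}\E|F-F^i|^2\;.
\end{equation}

\section{Deterministic estimates}

For bounded $f$, let $A[f]$ be the unique bounded mild solution. For $f\in\CX$, we define $A[f]$ as the limit of $A[f\one_{B(0,R)}]$ as $R\to\infty$. The next lemma shows that this limit exists. Its content is classical, cf.\ \cite{BF83,Bre84}.

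\begin{lemma}\label{lem:det}
There is $c_0>0$ such that the following hold for $f,g\in\CX$, $A=A[f]$ and $\bar A=A[g]$.
\begin{enumerate}[label=(\roman*)]
\item $|A_t|\le m(t)$ and $|DA_t|\lesssim t^{-(\alpha+1)/2}$. All solutions lie in a fixed compact subset of $C((0,\infty)\times\R^n)$ whose elements solve \eqref{eq:A}.
\item For $0\le s<t$, one has $A_t(x)-\bar A_t(x)=\int K_{s,t}(x,y)(A_s-\bar A_s)(y)\mrd y$, where
\begin{equation}\label{eq:FK}
K_{s,t}(x,y)=G_{t-s}(x-y)\,\mathbf E\exp\Big(-\int_s^tV_u(w_u)\mrd u\Big)\;.
\end{equation}
Here $V=p\int_0^1|aA+(1-a)\bar A|^{p-1}\mrd a$, and $\mathbf E$ averages over the bridge $w$ from $(s,y)$ to $(t,x)$ of the Brownian motion with generator $\Delta$. In particular,
\[
(s/t)^\beta G_{t-s}(x-y)\le K_{s,t}(x,y)\le G_{t-s}(x-y)\;,
\]
and $f\mapsto A[f]$ is increasing.
\item If $r\ge0$ and $f\le g$ on $B(x,r)$, then $A_t(x)-\bar A_t(x)\le Ct^{-\alpha/2}e^{-c_0r^2/t}$.
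\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $f,g$ are bounded. Comparison with $\pm m$ gives $|A_t|\le m(t)$. Duhamel's formula from time $t/2$ then gives the gradient bound and equicontinuity in time, which proves (i). The difference $A-\bar A$ solves the heat equation with potential $V$, and $0\le V_u\le\beta/u$. Hence (ii) is the Feynman--Kac formula.

For (iii), we may assume $r^2\ge t$ by (i). The function $h=(A-\bar A)_+$ is a subsolution of $\partial_th=\Delta h-2^{1-p}h^p$ and vanishes initially on $B(x,r)$. Since $\alpha p=\alpha+2$, the function $Cr^\alpha(r^2-|y-x|^2)^{-\alpha}$ is a stationary supersolution on that ball for large $C$. Thus $h\lesssim r^{-\alpha}$ on $B(x,r/2)$ at all times. As $h$ is also a subsolution of the heat equation, $h_t(x)$ is at most $Cr^{-\alpha}$ times the probability that Brownian motion leaves $B(x,r/2)$ by time $t$. This proves (iii).

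For $f\in\CX$, (iii) shows that $A[f\one_{B(0,R)}]$ converges locally uniformly. All the statements pass to the limit. For $s=0$ in (ii), we use dominated convergence and $|A_t|\le\CP_t|f|$.
\end{proof}

We write $K_t[f]$ for the kernel $K_{0,t}$ in the case $g=f$. By dominated convergence, it is the derivative of the solution map:
\begin{equation}\label{eq:derivative}
\frac{\mathrm d}{\mathrm da}A_t[f+ah](x)=\int K_t[f+ah](x,y)h(y)\mrd y\;,\qquad h\in\CX\;.
\end{equation}
The Markov property gives, for $0<s<t$ and with $\CP$ acting on the variable $x$,
\begin{equation}\label{eq:Kflow}
(s/t)^\beta\,\CP_{t-s}K_s[f]\le K_t[f]\le\CP_{t-s}K_s[f]\;.
\end{equation}

The next lemma says that a positive perturbation keeps its mass while the solution is small.

\begin{lemma}\label{lem:persist}
Let $f\ge g$ be in $\CX$ and let $0<\ell\le\min\{r,L\}$. Set
\[
J=\int_\ell^L\CP_{2u^2}\big(|U_u[f]|^{p-1}+|U_u[g]|^{p-1}\big)(0)\,\frac{\mathrm du}u\;.
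\]
Then
\[
\int(U_L[f]-U_L[g])\gtrsim(\ell/r)^{2\beta}(L/\ell)^\alpha e^{-CJ}\int_{B(0,r)}(U_\ell[f]-U_\ell[g])\;.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:FK} and Jensen's inequality,
\[
\int K_{\ell^2,L^2}(x,y)\mrd x\ge\exp\Big(-\int_{\ell^2}^{L^2}\CP_{s-\ell^2}V_s(y)\mrd s\Big)\;.
\]
Let $|y|\le r$. For $s\le2r^2$ we use $V_s\le\beta/s$. For $s\ge2r^2$ we use $G_{s-\ell^2}(\cdot-y)\lesssim G_{2s}$ and $V\le p(|A[f]|^{p-1}+|A[g]|^{p-1})$. The substitution $s=u^2$ gives the claim.
\end{proof}

Both of our lower bounds will be closed with the following observation.

\begin{lemma}\label{lem:boot}
Let $w\colon[\ell_0,\infty)\to[0,\infty)$ be continuous and let $a,\eta_*>0$. Suppose that for every $\eta\in(0,\eta_*]$ there is $c_\eta>0$ such that, for $L\ge\ell\ge\ell_0$,
\begin{equation}\label{eq:boot}
w(\ell)\ge\eta\ \text{ and }\ w\le\eta_*\text{ on }(\ell,L]\quad\Longrightarrow\quad w(L)\ge c_\eta(L/\ell)^a\;.
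\end{equation}
If $w(\ell_0)\ge\eta_0$ with $\eta_0\in(0,\eta_*]$, then $w(L)\ge\min\{c_{\eta_*},c_{\eta_0}(L/\ell_0)^a\}$ for all $L\ge\ell_0$.
\end{lemma}

\begin{proof}
Take for $\ell$ the last point of $[\ell_0,L]$ at which $w\ge\eta_*$, or $\ell=\ell_0$ if there is none.
\end{proof}

\section{Probabilistic estimates for independent data}\label{sec:iid}

Throughout this section $n<2\alpha$, and constants depend only on $n,p$. A \emph{cell} is a set $i+[0,1)^n$ with $i\in\Z^n$, and a \emph{cube} is a set $i+[0,r)^n$ with $r$ a positive integer. A \emph{configuration} is an element of $\CX$ which is constant on cells.

Let $\xi$ be a random configuration whose values $(\xi_i)_{i\in\Z^n}$ are i.i.d., symmetric and square integrable. We identify events determined by $\xi$ with sets of configurations, and write $\CF_I$ for the $\sigma$-algebra generated by the cells in $I$. Set
\[
U_\ell=U_\ell[\xi]\;,\qquad v(\ell)=\sup_x\E U_\ell(x)^2\;.
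\]
Since the equation is odd, $U_\ell(x)$ has a symmetric law.

\begin{theorem}\label{thm:iid}
There exist $c_*,\kappa_0>0$ with the following property. If $v(\ell_0)\ge\eta_0>0$ for some $\ell_0\ge1$, then there is $\ell_1\in[\ell_0,C_{\eta_0}\ell_0]$ such that, for all $L\ge\ell_1$,
\begin{gather}
\inf_x\E U_L(x)^2\ge c_*\;,\label{eq:nondeg}\\
\int\E[\xi_0U_L(x)]\mrd x\lesssim\|\xi_0\|_{L^2}L^{n/2}(\ell_1/L)^{\kappa_0}\;.\label{eq:anomalous}
\end{gather}
\end{theorem}

The kernel \eqref{eq:FK} is strictly positive, so $U_1(0)$ is strictly increasing in $\xi_0$. The hypothesis therefore holds with $\ell_0=1$ for every non-degenerate law. The content of \eqref{eq:anomalous} is that $\kappa_0>0$.

\subsection{Influences and sprinkling}

Fix $L\ge1$. For a cube $I$ of side $r$, let $\xi^{I,a}$ be equal to $a\in\R$ on $I$ and to $\xi$ elsewhere. Define
\[
g_I=\int\E[U_L(x)\mid\CF_I]\mrd x\;,
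\]
and the \emph{typical} and \emph{maximal influences}
\[
\sigma(r)=(rL)^{-n/2}\|g_I\|_{L^2}\;,\qquad\omega(r)=(rL)^{-n/2}\sup_{a\in\R}\int\E U_L[\xi^{I,a}](x)\mrd x\;.
\]
These do not depend on the position of $I$. Since $\E U_L(x)=0$, Lemma~\ref{lem:det}(iii) bounds both integrands in absolute value by $Ce^{-c_0\dist(x,I)^2/L^2}$. By monotonicity and symmetry,
\begin{equation}\label{eq:gbounded}
|g_I|\le(rL)^{n/2}\omega(r)\qquad\text{almost surely.}
\end{equation}

\begin{lemma}\label{lem:infl}
One has $\sigma(r)\le\sigma(2r)$ and $\sigma(r)\lesssim v(L)^{1/4}\lesssim1$. If $r\ge L$, then $\omega(r)\lesssim(r/L)^{n/2}$.
\end{lemma}

\begin{proof}
The last claim follows from the bound on the integrand. If $I'\subset I$, then $\E[g_I\mid\CF_{I'}]=g_{I'}$. For disjoint cubes $I'$ these variables are independent and centred. Bessel's inequality therefore gives $\sigma(r)\le\sigma(2r)$.

By Lemma~\ref{lem:det}(iii), restricting $\xi$ to $B(x,|x-y|/3)$ changes $U_L(x)$ by at most $Ce^{-c|x-y|^2/L^2}$. The same holds with $x$ and $y$ exchanged, and the two restrictions are independent when $|x-y|>3\sqrt n$. Hence
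\begin{equation}\label{eq:cov}
|\E[U_L(x)U_L(y)]|\lesssim\min\{v(L),e^{-c|x-y|^2/L^2}\}\;.
\end{equation}
So $\Var\int_\Lambda U_L\lesssim|\Lambda|L^nv(L)^{1/2}$ for every cube $\Lambda$. Let $\Lambda$ be tiled by cubes $I$ of side $r$. By Bessel's inequality, as $|\Lambda|\to\infty$,
\[
\Var\int_\Lambda U_L\ge\sum_I\Big\|\int_\Lambda\E[U_L\mid\CF_I]\Big\|_{L^2}^2=|\Lambda|\big(L^n\sigma(r)^2+o(1)\big)\;.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:event}
For every $\eta>0$ there exist $\delta\in(0,1)$ and $R\ge1$ with the following property. If $\ell\ge1$ and $\E U_\ell(x)^2\ge\eta$, then there is an increasing event $H(x,\ell)$, depending only on the cells contained in $B(x,R\ell)$, such that
\[
\P(H(x,\ell))\ge\delta\;,\qquad U_\ell[f](x)\ge\delta\quad\text{for every }f\in H(x,\ell)\;.
\]
\end{lemma}

\begin{proof}
As $U_\ell(x)$ is symmetric and bounded by $m(1)$, there is $\delta$ depending only on $\eta$ such that $\P(U_\ell(x)\ge3\delta)\ge\delta$. Let $D$ be the union of the cells contained in $B(x,R\ell)$. For large $R$, Lemma~\ref{lem:det}(iii) gives $|U_\ell[f](x)-U_\ell[f\one_D](x)|\le\delta$ for all $f$. Take $H(x,\ell)=\{f:U_\ell[f\one_D](x)\ge2\delta\}$.
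\end{proof}

\begin{lemma}[Sprinkling]\label{lem:sprinkle}
Let $\eta,\delta,R,\ell$ be as in Lemma~\ref{lem:event} and let $q\in(0,1]$. Suppose that $\E U_\ell(x_i)^2\ge\eta$ for $i=1,\dots,N$ and that the balls $B_i=B(x_i,R\ell)$ are disjoint. Using only the cells in these balls and independent auxiliary randomness, one can construct a modification $\xi'\ge\xi$ on these cells, and independent events $S_1,\dots,S_N$ with $\P(S_i)\ge\delta q$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item The law of $\xi'$ has a density $\varphi$ with respect to that of $\xi$. It depends only on the cells in the balls, and $\E\varphi^2\le e^{Nq^2}$.
\item On $S_i$, if configurations $f$ and $g$ agree on $B_i$ with $\xi'$ and $\xi$ respectively, then $U_\ell[f]-U_\ell[g]\ge\delta$ on $B(x_i,c\delta\ell)\subset B_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_i=H(x_i,\ell)$. The events $H_i$ and $-H_i$ are disjoint and have the same probability, and the second is decreasing. By the theorems of Harris and Strassen, there is a Markov kernel on the cells in $B_i$ which only increases values and maps $\P(\cdot\mid-H_i)$ to $\P(\cdot\mid H_i)$. Let $S_i$ be the event that $\xi\in-H_i$ and that an independent coin with success probability $q$ succeeds. We obtain $\xi'$ by applying the kernel in each ball for which $S_i$ occurs. Then
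\[
\varphi=\prod_{i=1}^N\big(1+q(\one_{H_i}-\one_{-H_i})\big)\;,\qquad\E\varphi^2\le(1+q^2)^N\;.
\]
In (ii), we have $f\in H_i$ and $g\in-H_i$, so the difference is at least $2\delta$ at $x_i$. The gradient bound in Lemma~\ref{lem:det}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:nondeg}]
We verify \eqref{eq:boot} for $w=v$, with $\eta_*$ chosen below. Suppose that $v(\ell)\ge\eta$ and $v\le\eta_*$ on $(\ell,L]$. Choose $N=N(\eta)$ with $e^{-\delta\sqrt N}\le1/2$. The function $\E U_\ell^2$ is continuous and $\Z^n$-periodic. We can therefore apply Lemma~\ref{lem:sprinkle} with $q=N^{-1/2}$ to $N$ balls inside a cube $I\subset B(0,C_\eta\ell)$. Then $\|\varphi\|_{L^2}\le2$ and $\P(\bigcup_iS_i)\ge1/2$. By Lemma~\ref{lem:infl},
\begin{equation}\label{eq:massupper}
\E\int(U_L[\xi']-U_L[\xi])=\E[\varphi g_I]\le C_\eta(\ell L)^{n/2}v(L)^{1/4}\;.
\end{equation}
Let $J$ be as in Lemma~\ref{lem:persist} for $f=\xi'$ and $g=\xi$. By \eqref{eq:theta} and $\|\varphi\|_{L^2}\le2$, we have $\E J\le C\eta_*^\theta\log(L/\ell)$, with $C$ independent of $\eta$ and $\eta_*$. With probability at least $1/4$, some $S_i$ occurs and $J\le4\E J$. By Lemma~\ref{lem:persist}, the left-hand side of \eqref{eq:massupper} is thus at least $c_\eta\ell^n(L/\ell)^{\alpha-C\eta_*^\theta}$. Hence
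\[
v(L)^{1/4}\ge c_\eta(L/\ell)^{\alpha-n/2-C\eta_*^\theta}\;.
\]
Since $\alpha>n/2$, the exponent is positive for small $\eta_*$. Lemma~\ref{lem:boot} now gives $v(L)\ge2c_*$ for $L\ge C_{\eta_0}\ell_0$, where $c_*$ depends only on $n,p$. Finally, $\E U_L^2$ is periodic and has gradient $O(1/L)$. So \eqref{eq:nondeg} holds after increasing $C_{\eta_0}$.
\end{proof}

From now on $\ell_1$ is fixed so that \eqref{eq:nondeg} holds. We use Lemmas~\ref{lem:event} and~\ref{lem:sprinkle} with $\eta=c_*$. They apply at every point and every scale $\ell\ge\ell_1$, with $\delta$ and $R$ depending only on $n,p$.

\subsection{Comparison of influences}

Let $r\ge2$ be a power of $2$, and let $I_j=[-2^{j-1}r,2^{j-1}r)^n$ for $j\ge0$. This is a cube of side $2^jr$. Set $c_1=c_0/4$. We first show that an event of positive probability in $I_1$ has almost as much effect as arbitrarily large data in $I_0$.

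\begin{lemma}[Saturation]\label{lem:sat}
For every $\vartheta>0$ there is $\pi_\vartheta>0$ with the following property. If $r\ge\ell_1/\pi_\vartheta$, then there is an increasing event $H\in\CF_{I_1}$ with $\P(H)\ge\pi_\vartheta$ such that, whenever $f\in H$ and $g\le f$ outside $I_0$,
\[
U_r[g](x)\le U_r[f](x)+\vartheta e^{-c_1|x|^2/r^2}\qquad\text{for all }x\in\R^n\;.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:det}(iii) gives $U_r[g](x)-U_r[f](x)\le Ce^{-2c_1|x|^2/r^2}$. By taking a geometric mean, it suffices to make $\sup(U_r[g]-U_r[f])_+$ arbitrarily small. By Lemma~\ref{lem:det}(ii), this supremum is at most $r^\alpha\sup(A_s[g]-A_s[f])_+$ for any $s\le r^2$.

Let $s=\mu^2r^2$ and $\ell=\nu r$, where $\mu\le1$ and $\nu\le\min\{\mu/2,1/(4R)\}$ are chosen below, and assume $\ell\ge\ell_1$. Let $H$ be the intersection of the events $H(y,\ell)$, where $y$ runs over a $c\delta\ell$-net of $\frac32I_0$ with $O(\nu^{-n})$ points. Then $H\in\CF_{I_1}$, and Harris' inequality bounds $\P(H)$ from below in terms of $\nu$. For $f\in H$, the gradient bound gives
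\[
A_{\ell^2}[f]\ge\tfrac\delta2\ell^{-\alpha}=m(b\ell^2)\qquad\text{on }\tfrac32I_0\;,
\]
where $b>0$ depends only on $\delta$ and $p$. We apply Lemma~\ref{lem:det}(iii) from time $\ell^2$ to compare $A[f]$ with the spatially constant solution started from $m(b\ell^2)$. Together with $A_s[g]\le m(s)$, this yields
\[
r^\alpha(A_s[g]-A_s[f])\le m(\mu^2)-m(\mu^2+b\nu^2)+C\mu^{-\alpha}e^{-c/\mu^2}\qquad\text{on }\tfrac54I_0\;.
\]
Outside $\frac54I_0$, the same bound follows directly from Lemma~\ref{lem:det}(iii). The right-hand side is made arbitrarily small by choosing first $\mu$ and then $\nu$.
\end{proof}

\begin{proposition}\label{prop:compare}
There is $C$ such that, if $L\ge C\ell_1$ and $r\in[\sqrt{\ell_1L},L]$ is a power of $2$, then
\[
\omega(r)\le C\sum_{j\ge1}2^{-j/4}\sigma(2^jr)+\sum_{j\ge2}2^{-(n+2)j}\omega(2^jr)+\frac{\ell_1}L\;.
\]
\end{proposition}

\begin{proof}
Fix a power of two $\varsigma\le1/4$ with $n\varsigma^2\le c_1/16$. We will choose, in this order, a large constant $M$, a small constant $\vartheta\le1$, and the lower bound on $L/\ell_1$. Let $j_*$ be the largest integer with $2^{j_*}\le(L/\ell_1)^{1/4}$.

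\medskip\noindent
\textbf{Step 1: the modified data.}
Let $H$ be the event from Lemma~\ref{lem:sat}. By the theorems of Harris and Strassen, we can increase $\xi$ on $I_1$ to obtain $\bar\xi\ge\xi$ with law $\P(\cdot\mid H)$. This uses only the cells in $I_1$ and auxiliary randomness. Set $\varphi_1=\one_H/\P(H)$.

For $2\le j\le j_*$, set
\[
M_j=M4^j\;,\qquad s_j=\frac{2^jr}{M_j}=\frac r{M2^j}\;,\qquad q_j=M_j^{1/8-n}\;.
\]
If $L/\ell_1\ge M^4$, then $s_j\ge\ell_1$. Divide the annulus $I_j\setminus I_{j-1}$ into at most $\varsigma^{-n}$ boxes of side $\varsigma2^jr$. For large $M$, we can place disjoint balls of radius $Rs_j$ in the boxes so that each box contains at least $cM_j^n$ balls and the annulus contains at most $M_j^n$. Apply Lemma~\ref{lem:sprinkle} to these balls with $\ell=s_j$ and $q=q_j$, independently for each $j$. Let $\varphi_j$ be the corresponding density, and let $\xi'\ge\bar\xi$ be the configuration obtained from all the modifications.

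The law of $\xi'$ has density $\varphi_1\cdots\varphi_{j_*}$, and the factors are independent. Since $\E\varphi_j^2\le\exp(M_j^{1/4-n})$ for $j\ge2$,
\begin{equation}\label{eq:cost}
\|\varphi_j-1\|_{L^2}\lesssim2^{j/4-nj}\le2^{-nj/2-j/4}\quad(j\ge2)\;,\qquad\prod_{j=2}^{j_*}\|\varphi_j\|_{L^2}\lesssim1\;.
\end{equation}
Call a ball successful if its event $S_i$ occurs. Let $F_j$ be the event that some box of the $j$-th annulus contains no successful ball. We fix $M$ so large that, for all $j\ge2$,
\begin{equation}\label{eq:fail}
\P(F_j)\le\varsigma^{-n}\exp(-c\delta M_j^{1/8})\le2^{-(2n+3)j}\;.
\end{equation}

\medskip\noindent
\textbf{Step 2: domination.}
Suppose that no $F_j$ occurs. Let $x\in I_j\setminus I_{j-1}$ with $2\le j\le j_*$. The box containing $x$ contains a ball of radius $c\delta s_j$ on which $U_{s_j}[\xi']-U_{s_j}[\bar\xi]\ge\delta$. This difference is non-negative everywhere. The lower bound on the kernel in Lemma~\ref{lem:det}(ii) and the identity $2\beta-\alpha=2$ give
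\[
U_r[\xi'](x)-U_r[\bar\xi](x)\gtrsim(s_j/r)^{n+2}e^{-n\varsigma^24^j/2}\ge(M2^j)^{-n-2}e^{-c_14^j/32}\;.
\]
On the other hand, $|x|\ge2^{j-2}r$, so $e^{-c_1|x|^2/r^2}\le e^{-c_14^j/16}$. For $x\in I_1$, a successful ball in $I_2\setminus I_1$ gives in the same way the lower bound $cM^{-n-2}$. We can therefore fix $\vartheta$, depending only on $M$, such that
\[
U_r[\xi'](x)-U_r[\bar\xi](x)\ge\vartheta e^{-c_1|x|^2/r^2}\qquad\text{for all }x\in I_{j_*}\;.
\]

Fix $a\in\R$ and write $\xi^a=\xi^{I_0,a}$. For large $L/\ell_1$, Lemma~\ref{lem:sat} applies to $f=\bar\xi$ and $g=\xi^a$. It shows that $U_r[\xi^a]-U_r[\xi']$ is non-positive on $I_{j_*}$, and at most $e^{-c_1|x|^2/r^2}$ elsewhere. Define
\[
D=\int(U_L[\xi^a]-U_L[\xi'])_+\;.
\]
By the upper bound on the kernel in Lemma~\ref{lem:det}(ii), if no $F_j$ occurs, then
\[
(rL)^{-n/2}D\le C(L/r)^{\alpha-n/2}e^{-c4^{j_*}}\le C(L/\ell_1)^\alpha e^{-c\sqrt{L/\ell_1}}\le\ell_1/L\;,
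\]
provided that $L/\ell_1$ is large.

\medskip\noindent
\textbf{Step 3: failures.}
Since $\xi'\ge\xi$, monotonicity gives for every $j$ the bound
\[
D\le O_j:=\sup_{b>0}\int\big(U_L[\xi^{I_j,b}]-U_L[\xi^{I_j,-b}]\big)\;.
\]
The variable $O_j$ depends only on the cells outside $I_j$, so it is independent of $F_j$. By symmetry and monotone convergence, $\E O_j=2(2^jrL)^{n/2}\omega(2^jr)$. Step 2 and \eqref{eq:fail} thus give
\begin{equation}\label{eq:D}
(rL)^{-n/2}\E D\le\frac{\ell_1}L+\sum_{j\ge2}2^{-(n+2)j}\omega(2^jr)\;.
\end{equation}

\medskip\noindent
\textbf{Step 4: the effect of the modification.}
We telescope the density of $\xi'$, using that $\E U_L(x)=0$ and that $\varphi_1,\dots,\varphi_j$ are $\CF_{I_j}$-measurable. By Cauchy--Schwarz and \eqref{eq:cost},
\[
\int\E U_L[\xi']=\sum_{j=1}^{j_*}\E\big[\varphi_1\cdots\varphi_{j-1}(\varphi_j-1)g_{I_j}\big]\lesssim\pi_\vartheta^{-1/2}(rL)^{n/2}\sum_{j\ge1}2^{-j/4}\sigma(2^jr)\;.
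\]
Finally, $\int\E U_L[\xi^a]\le\int\E U_L[\xi']+\E D$. Combining this with \eqref{eq:D} and taking the supremum over $a$ proves the proposition.
\end{proof}

\subsection{The anomalous exponent}

\begin{proof}[Proof of \eqref{eq:anomalous}]
By Cauchy--Schwarz, it suffices to show that $\sigma(1)\lesssim(\ell_1/L)^{\kappa_0}$. By Lemma~\ref{lem:infl}, we may assume that $L/\ell_1$ is large. Let $\mathcal R$ be the set of powers of $2$ in $[\sqrt{\ell_1L},L]$. For $\kappa\in(0,1/8]$ to be chosen, set
\[
\sigma^*=\max_{r\in\mathcal R}(L/r)^\kappa\sigma(r)\;,\qquad\omega^*=\max_{r\in\mathcal R}(L/r)^\kappa\omega(r)\;.
\]
Let $r\in\mathcal R$ and $j\ge1$. Using these definitions if $2^jr\le L$, and Lemma~\ref{lem:infl} otherwise, we find
\[
\sigma(2^jr)\le(\sigma^*+C)(2^jr/L)^\kappa\;,\qquad\omega(2^jr)\le(\omega^*+C2^{nj/2})(2^jr/L)^\kappa\;.
\]
Proposition~\ref{prop:compare} then gives $\omega^*\le C(\sigma^*+1)+\omega^*/2$. Hence
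\begin{equation}\label{eq:omega}
\omega^*\le C_2\max\{\sigma^*,1\}\;,
\end{equation}
where $C_2$ does not depend on $\kappa$.

By the Berry--Esseen theorem, there exist an integer $i\ge1$ and $c_2>0$, depending only on $C_2$, with the following property. If $\Sigma$ is $2^{-ni/2}$ times a sum of $2^{ni}$ i.i.d.\ centred variables of variance one which are bounded by $C_2$, then
\begin{equation}\label{eq:CLT}
\P(\Sigma>2C_2+1)\ge c_2\;.
\end{equation}
We fix $\kappa$ so small that $4^{i\kappa}-1<c_2$. In particular, $2^{i\kappa}\le2$.

Suppose that $\sigma^*\ge1$, and let $r\in\mathcal R$ attain the maximum. We claim that $2^ir>L$. If not, then $2^ir\in\mathcal R$. Split a cube $I$ of side $2^ir$ into $2^{ni}$ cubes $I'$ of side $r$, and set
\[
Y=\frac{g_I}{(2^irL)^{n/2}\sigma(r)}\;,\qquad\Sigma=\frac{\sum_{I'}g_{I'}}{(2^irL)^{n/2}\sigma(r)}\;.
\]
By \eqref{eq:gbounded} and \eqref{eq:omega}, we have $|g_{I'}|\le C_2\|g_{I'}\|_{L^2}$ and $|Y|\le2^{i\kappa}C_2\le2C_2$. So \eqref{eq:CLT} applies and gives $\E(Y-\Sigma)^2\ge c_2$. However, $\E[g_I\mid\CF_{I'}]=g_{I'}$ implies $\E[Y\Sigma]=\E\Sigma^2=1$. By the choice of $r$,
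\[
\E(Y-\Sigma)^2=\frac{\sigma(2^ir)^2}{\sigma(r)^2}-1\le4^{i\kappa}-1<c_2\;.
\]
This contradiction proves the claim.

It follows that either $\sigma^*<1$ or $\sigma^*\le2^{i\kappa}\sigma(r)\lesssim1$. Let $r_0=\min\mathcal R\le2\sqrt{\ell_1L}$. Then $\sigma(1)\le\sigma(r_0)\lesssim(\ell_1/L)^{\kappa/2}$ by Lemma~\ref{lem:infl}. This completes the proof of Theorem~\ref{thm:iid}, with $\kappa_0=\kappa/2$.
\end{proof}

\section{Probabilistic estimates for Gaussian fields}\label{sec:gauss}

We now work under Assumption~\ref{ass} and write $A=A[X^\e]$, $U_\ell=U_\ell[X^\e]$ and $K_t=K_t[X^\e]$. All bounds are uniform in $\e\in(0,1]$. If $N$ is centred and jointly Gaussian with $X^\e$, then \eqref{eq:derivative} and Gaussian integration by parts give
\begin{equation}\label{eq:IBP}
\E[NA_t(x)]=\int\E K_t(x,y)\,\E[NX^\e(y)]\mrd y\;.
\end{equation}
The first lemma carries us through the perturbative range of times.

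\begin{lemma}\label{lem:start}
In both cases, $\E K_1(x,y)\gtrsim G_1(x-y)$ and $\E A_1(x)^2\gtrsim1$.
\end{lemma}

\begin{proof}
The covariance of $X^\e$ is non-negative, $0\le K_t(x,y)\le G_t(x-y)$, and $A_t(x)$ is centred. Lemma~\ref{lem:SG} thus gives, for every $q\ge1$,
\[
\|A_t(x)\|_{L^q}\le C_q\|\CP_tX^\e(x)\|_{L^2}\le C_qt^{-\gamma/4}\;.
\]
Hence $\E|A_t(x)|^{p-1}\lesssim t^{-\gamma/(2\alpha)}$, which is integrable at $0$. Jensen's inequality in \eqref{eq:FK} gives the first claim. For $N=\CP_1X^\e(x)$, identity \eqref{eq:IBP} then gives $\E[NA_1(x)]\gtrsim\E N^2\asymp1$, which implies the second.
\end{proof}

For the rest of this section we are in case (GFF). Let $W$ be a white noise on $(0,\infty)\times\R^n$. Let $\psi\ge0$ be a non-zero smooth radial function supported in the unit ball. After normalising $\psi$, we may realise $X$ as
\[
X(x)=\int_{(0,\infty)\times\R^n}r^{-(n+\gamma+1)/2}\psi\Big(\frac{x-y}r\Big)W(\mathrm dr,\mathrm dy)\;.
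\]
Indeed, this field has covariance $\int_0^\infty r^{-\gamma-1}(\psi*\psi)(x/r)\mrd r=c|x|^{-\gamma}$. Let $\CF_{\le r}$ and $\CF_{>r}$ be generated by the restrictions of $W$ to the scales $(0,r]$ and $(r,\infty)$, and let $X=X_{\le r}+X_{>r}$ be the corresponding decomposition. The fields $X^\e_{\le r}$, $X^\e_{>r}$ and $X_{>r}$ are smooth, stationary and Gaussian, so they belong to $\CX$ almost surely.

Define the mean response and its normalised mass by
\[
\CK_\ell(y)=\ell^\alpha\E K_{\ell^2}(0,y)\;,\qquad z(\ell)=\ell^{-\gamma/2}\int\CK_\ell\;.
\]
The function $z$ is continuous by \eqref{eq:Kflow} and stationarity. Our aim is to show that $z\asymp1$.

For $\ell\ge\e$, let $N_\ell(w)$ be the variable $W([\ell/2,\ell]\times B(w,\ell))$, normalised to have variance one. Define $h_\ell$ by $h_\ell(y-w)=\E[N_\ell(w)X^\e(y)]$. Then $h_\ell$ is non-negative, is supported in $B(0,3\ell)$, and satisfies $\int h_\ell=c\ell^{n-\gamma/2}$.

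\begin{lemma}\label{lem:upper}
Uniformly in $\ell\ge\e$, $t\ge\ell^2$, $x\in\R^n$ and deterministic $b\in\CX$,
\begin{equation}\label{eq:background}
\int\E K_t[X^\e_{\le\ell}+b](x,y)\mrd y\lesssim\ell^{\gamma/2-\alpha}\;.
\end{equation}
Moreover, $\int_{|y|\ge R\ell}\CK_\ell(y)\mrd y\lesssim\ell^{\gamma/2}e^{-cR^2}$ for all $R\ge0$. In particular, $z(\ell)\lesssim1$.
\end{lemma}

\begin{proof}
Let $f=X^\e_{\le\ell}+b$. Resampling the Gaussian coordinate $N_\ell(w)$ changes $f$ only on $B(w,3\ell)$. Integration by parts and Lemma~\ref{lem:det}(iii) therefore give
\[
\int\E K_{\ell^2}[f](x,y)h_\ell(y-w)\mrd y=\E\big[N_\ell(w)A_{\ell^2}[f](x)\big]\lesssim\ell^{-\alpha}e^{-c|x-w|^2/\ell^2}\;.
\]
Integrating over $w$ proves \eqref{eq:background} for $t=\ell^2$, and \eqref{eq:Kflow} extends it to larger $t$. For the second claim, take $x=0$, average over $b=X^\e_{>\ell}$, and integrate over $|w|\ge(R-3)\ell$.
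\end{proof}

\begin{lemma}\label{lem:scales}
For $L\ge1$, one has $\E U_L(x)^2\lesssim z(L)$ and
\begin{align}
\|U_L(x)-\E[U_L(x)\mid\CF_{>r}]\|_{L^2}^2&\lesssim(r/L)^{n-\alpha-\gamma/2}&&\text{for }\e\le r\le L\;,\label{eq:UV}\\
\|U_L(x)-\E[U_L(x)\mid\CF_{\le r}]\|_{L^2}^2&\lesssim(L/r)^{\gamma/2}&&\text{for }r\ge L\;.\label{eq:IR}
\end{align}
Furthermore, $|\E[U_L(x)U_L(y)]|\lesssim(L/|x-y|)^{\gamma/4}$.
\end{lemma}

\begin{proof}
For each $s\in\{\e,2\e,4\e,\dots\}$, tile $\R^n$ by cubes $Q$ of side $s$. Partition $(0,\infty)\times\R^n$ into the blocks $(s/2,s]\times Q$ for $s>\e$, and $(0,\e]\times Q$ for $s=\e$. The contribution of one block to $X^\e$ is a Gaussian field supported in the concentric cube $5Q$, with pointwise variance $O(s^{-\gamma})$. Let $U=U_L(0)$, and let $U^Q$ be obtained by resampling $W$ on this block. Lemma~\ref{lem:SG} with $q=1$ gives
\[
\E|U-U^Q|\lesssim s^{-\gamma/2}\int_{5Q}\CK_L\;.
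\]
By Lemma~\ref{lem:det}(iii), the two solutions differ at time $s^2$ by $O(s^{n-\alpha})$ in $L^1(\R^n)$. Using Lemma~\ref{lem:det}(ii) if $s\le L/2$, and Lemma~\ref{lem:det}(i) otherwise, we get the deterministic bound
\[
|U-U^Q|\lesssim\min\{1,(s/L)^{n-\alpha}\}\;.
\]
Multiplying the two bounds and summing over the cubes of side $s$ yields
\[
\sum_Q\E|U-U^Q|^2\lesssim z(L)\min\big\{(L/s)^{\gamma/2},(s/L)^{n-\alpha-\gamma/2}\big\}\;.
\]
Both exponents are positive by Assumption~\ref{ass}. The first three claims follow from \eqref{eq:ES} and $z(L)\lesssim1$, by summing over all $s$, over $s<2r$, and over $s>r$ respectively.

For the last claim we may assume $r:=|x-y|/10\ge L$. By \eqref{eq:IR} and Lemma~\ref{lem:det}(iii), $U_L(x)$ is within $C(L/r)^{\gamma/4}$ in $L^2(\P)$ of $\E[U_L[X^\e\one_{B(x,r)}](x)\mid\CF_{\le r}]$. This centred variable depends only on $W$ in $(0,r]\times B(x,3r)$. It is thus independent of its counterpart at $y$.
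\end{proof}

\begin{proposition}\label{prop:z}
One has $z(L)\asymp1$ for $L\ge1$.
\end{proposition}

\begin{proof}
The upper bound is in Lemma~\ref{lem:upper}, and $z(1)\gtrsim1$ by Lemma~\ref{lem:start}. It remains to verify \eqref{eq:boot} for $w=z$. Suppose that $\ell\ge1$, that $z(\ell)\ge\eta$, and that $z\le\eta_*$ on $(\ell,L]$.

Let $N=N_\ell(0)$, let $N'$ be an independent standard Gaussian, and set $U'_u=U_u[X^\e+(N'-N)h_\ell]$. This is the solution obtained by resampling the coordinate $N$ of $W$. The two initial conditions are ordered in the same way as $N$ and $N'$. By \eqref{eq:IBP} and stationarity, for every $u>0$,
\begin{equation}\label{eq:identity}
\E\Big[|N-N'|\int|U_u-U'_u|\Big]=2\int\E[NU_u(x)]\mrd x=c\,\ell^n(u/\ell)^{\gamma/2}z(u)\;.
\end{equation}
Set
\[
\Gamma=|N-N'|\,\ell^{-n}\int_{B(0,R\ell)}|U_\ell-U'_\ell|\;.
\]
By \eqref{eq:identity} with $u=\ell$ and Lemma~\ref{lem:det}(iii), we can choose $R=R(\eta)\ge1$ such that $\E\Gamma\ge c\eta$. Also $\|\Gamma\|_{L^2}\le C_\eta$. Let $J$ be as in Lemma~\ref{lem:persist} for the two initial conditions. That lemma, \eqref{eq:identity} with $u=L$, and Jensen's inequality give
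\begin{equation}\label{eq:Jensen}
z(L)\ge c_\eta(L/\ell)^{\alpha-\gamma/2}\,\E[\Gamma e^{-CJ}]\ge c_\eta(L/\ell)^{\alpha-\gamma/2}\exp\Big(-C\,\frac{\E[\Gamma J]}{\E\Gamma}\Big)\;.
\end{equation}

To estimate $\E[\Gamma J]$, let $u\in(\ell,L]$ and $r=\sqrt{\ell u}$. Let $Z$ be $|U_u(x)|^{p-1}$ or $|U'_u(x)|^{p-1}$. By \eqref{eq:IR}, $\Gamma$ is within $C_\eta(\ell/r)^c$ in $L^1(\P)$ of a variable measurable with respect to $\CF_{\le r}$ and $N'$. By \eqref{eq:UV} and the H\"older continuity of $|\cdot|^{p-1}$ on bounded sets, $Z$ is within $C(r/u)^c$ in $L^2(\P)$ of a uniformly bounded $\CF_{>r}$-measurable variable. Here we use that resampling $N$ does not affect the scales above $r$. The two approximations are independent. Since $\E Z\lesssim\eta_*^\theta$ by \eqref{eq:theta} and Lemma~\ref{lem:scales}, we obtain
\[
\E[\Gamma Z]\le C\eta_*^\theta\,\E\Gamma+C_\eta(\ell/u)^c\;.
\]
Hence $\E[\Gamma J]/\E\Gamma\le C\eta_*^\theta\log(L/\ell)+C_\eta$. Now \eqref{eq:Jensen} gives $z(L)\ge c_\eta(L/\ell)^{\alpha-\gamma/2-C\eta_*^\theta}$. As $\gamma<2\alpha$, the exponent is positive for small $\eta_*$, and Lemma~\ref{lem:boot} applies.
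\end{proof}

\section{Proof of Theorems~\ref{thm:exponents} and~\ref{thm:limits}}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
We keep the notation of Section~\ref{sec:gauss} and write $L=\sqrt t$, which we may assume to be large. The upper bound in (i) is Lemma~\ref{lem:det}(i).

\medskip\noindent
\textbf{Case (GFF).}
By Lemma~\ref{lem:upper} and Proposition~\ref{prop:z}, there is a constant $R$ such that
\[
\int_{B(0,RL)}\CK_L\asymp\int\CK_L\asymp L^{\gamma/2}\;.
\]
By \eqref{eq:Kflow} and stationarity, $\CK_L\lesssim\CP_{3L^2/4}\CK_{L/2}\lesssim L^{\gamma/2-n}$. The covariance of $X^\e$ satisfies $C^\e(y)\asymp(|y|+\e)^{-\gamma}$, and $\gamma<n$. So \eqref{eq:IBP} gives
\[
\E[U_L(0)X^\e(0)]=\int\CK_LC^\e\asymp L^{-\gamma/2}\;,
\]
which is (ii). In the same way, $\E[U_L(0)\CP_{L^2}X^\e(0)]\gtrsim L^{-\gamma/2}$. Since $\|\CP_{L^2}X^\e(0)\|_{L^2}\lesssim L^{-\gamma/2}$, Cauchy--Schwarz gives the lower bound in (i).

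\medskip\noindent
\textbf{Case (WN).}
The configuration $\xi=\e^\alpha X^\e(\e\,\cdot)$ is of the type considered in Section~\ref{sec:iid}, and $U_L(x)=U_{L/\e}[\xi](x/\e)$. By Lemma~\ref{lem:start}, Theorem~\ref{thm:iid} applies with $\ell_0=1/\e$ and with $\eta_0$ independent of $\e$. Thus $\ell_1\lesssim1/\e$, and \eqref{eq:nondeg} gives (i).

Let $a_L(x,y)=\E[U_L(x)X^\e(y)]$. Then $a_L(x,\cdot)$ is the kernel of $\Pi_1U_L(x)$ with respect to $X$. Since $\|X^\e(y)\|_{L^2}=\e^{-n/2}$, the bound \eqref{eq:anomalous} becomes
\[
\sup_y\int a_L(x,y)\mrd x\lesssim L^{n/2-\kappa_0}\;.
\]
By invariance under $\e\Z^n$, the periodic function $x\mapsto\int a_L(x,y)\mrd y$ then has mean $O(L^{n/2-\kappa_0})$. By \eqref{eq:IBP} and \eqref{eq:Kflow}, we have $0\le a_L\lesssim\CP_{3L^2/4}a_{L/2}$, with $\CP$ acting on $x$. As $L\ge\e$, it follows that
\[
\sup_{x,y}a_L(x,y)\lesssim L^{-n/2-\kappa_0}\;,\qquad\sup_x\int a_L(x,y)\mrd y\lesssim L^{n/2-\kappa_0}\;.
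\]
The first of these bounds is the first claim of (iii). Their product gives
\begin{equation}\label{eq:chaos}
\sum_i\big(\E|\partial_iU_L(x)|\big)^2=\|\Pi_1U_L(x)\|_{L^2}^2\lesssim L^{-2\kappa_0}\;.
\end{equation}
Here $\partial_i$ is the derivative with respect to the standard Gaussian $\zeta_i=\e^{n/2}X^\e(\e i)$, and the equality holds because $\partial_iU_L(x)\ge0$.

Lemma~\ref{lem:BKS} now gives $\|\Pi_jU_L(x)\|_{L^2}^2\lesssim4^jL^{-\kappa_0}$. For every integer $j_0\ge1$, Mehler's formula yields
\[
t^\alpha\E[A^\e_t(x)\tilde A^\e_t(x)]=\sum_{j\ge1}\rho^j\|\Pi_jU_L(x)\|_{L^2}^2\lesssim4^{j_0}L^{-\kappa_0}+e^{-(1-\rho)j_0}\;.
\]
Choosing $j_0$ with $4^{j_0}\asymp L^{\kappa_0/2}$ proves \eqref{eq:sensitive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Define $L_j$ by $\lambda_j=L_j^{\alpha-\gamma/2}$, as in \eqref{eq:scaling}. Then $L_j\to\infty$ and $\e_jL_j\le1$. The field $A^j_t(x)$ has the same law as
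\[
t^{-\alpha/2}U_{L_j\sqrt t}[X^{\e_jL_j}](L_jx)\;,
\]
jointly with the correspondingly rescaled noise. All the previous estimates therefore apply to $A^j_t$ for fixed $t>0$ and large $j$.

(i) Tightness, and the fact that $A^\infty$ solves \eqref{eq:A}, follow from Lemma~\ref{lem:det}(i). The law of $A^j$ is symmetric and invariant under $\e_j\Z^n$, and $\e_j\to0$. So $A^\infty$ is centred and stationary. Since $|A^j_t|\le m(t)$, moments pass to the limit. The bounds on the variance and covariance thus follow from Theorem~\ref{thm:exponents}(i), \eqref{eq:cov} and Lemma~\ref{lem:scales}. The variable $A^\infty_t(x)$ is bounded and has positive variance, so it is not Gaussian.

(ii) Fix $(t,x)$ and $r\in(0,\sqrt t]$. For $b\in\CX$, set
\[
\Phi_j(b)=\E A_t\big[\lambda_j(X^{\e_j}_{\le r}+b)\big](x)\;.
\]
For large $j$, the rescaled form of \eqref{eq:UV} reads
\begin{equation}\label{eq:approx}
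\|A^j_t(x)-\Phi_j(X^{\e_j}_{>r})\|_{L^2}^2\lesssim t^{-\alpha}(r/\sqrt t)^{n-\alpha-\gamma/2}\;.
\end{equation}
By \eqref{eq:derivative} and the rescaled form of \eqref{eq:background}, $\Phi_j$ is Lipschitz for the supremum norm, with constant $Cr^{\gamma/2-\alpha}$. Together with Lemma~\ref{lem:det}(iii), this gives, for all $R>0$,
\[
|\Phi_j(b)-\Phi_j(b')|\lesssim r^{\gamma/2-\alpha}\sup_{B(x,R)}|b-b'|+t^{-\alpha/2}e^{-c_0R^2/t}\;.
\]
The maps $\Phi_j$ are therefore uniformly bounded and equicontinuous on the continuous functions in $\CX$, equipped with the separable topology of locally uniform convergence. So every subsequence has a further subsequence which converges pointwise. Since $X^{\e_j}_{>r}\to X_{>r}$ locally uniformly almost surely, $\Phi_j(X^{\e_j}_{>r})$ converges in $L^2(\P)$ along it.

Letting $r\downarrow0$ in \eqref{eq:approx}, a diagonal argument gives a subsequence along which $A^j_t(x)$ converges in $L^2(\P)$ for all $(t,x)$ in a countable dense set. By the equicontinuity in Lemma~\ref{lem:det}(i), $A^j$ then converges in probability. The limit is a measurable function of $X$ because each $A^j$ is.

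(iii) Let $F_j=\phi(A^j_{t_1}(x_1),\dots,A^j_{t_N}(x_N))$, where $\phi$ is smooth and bounded with bounded gradient. By the chain rule and \eqref{eq:chaos}, $\sum_i(\E|\partial_iF_j|)^2\to0$. By Lemma~\ref{lem:BKS}, the projection of $F_j$ onto each fixed chaos of positive order tends to zero. Hence $F_j-\E F_j\to0$ weakly in $L^2(\P)$. For every bounded continuous $\Psi$, it follows that
\[
\E[F_j\Psi(X)]-\E F_j\,\E\Psi(X)\to0\;.
\]
Thus $A^\infty$ is independent of $X$. A limit in probability would also be a function of $X$, and hence deterministic. This is excluded by (i).
\end{proof}

\appendix
\section{Two Gaussian inequalities}

The first inequality is the $L^q$ form of the Gaussian spectral gap inequality, which remains valid for $q=1$. We recall the argument of Maurey and Pisier \cite{Pis86}.

\begin{lemma}\label{lem:SG}
Let $Y$ be a centred Gaussian field in $\CX$ with bounded covariance $C_Y$. Let $Y'$ be a copy of $Y$ and $b$ a random element of $\CX$, with $Y,Y',b$ independent. Write $K=K_t[Y+b](x,\cdot)$. Then, for $q\ge1$,
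\[
\|A_t[Y+b](x)-A_t[Y'+b](x)\|_{L^q}\le C_q\Big\|\Big(\iint K(y)C_Y(y,y')K(y')\mrd y\mrd y'\Big)^{1/2}\Big\|_{L^q}\;.
\]
\end{lemma}

\begin{proof}
Let $Y_a=Y\cos a+Y'\sin a$. The pair $(Y_a,\partial_aY_a)$ has the same law as $(Y,Y')$. By Lemma~\ref{lem:det}(ii), as in \eqref{eq:derivative},
\[
A_t[Y'+b](x)-A_t[Y+b](x)=\int_0^{\pi/2}\!\!\int K_t[Y_a+b](x,y)\,\partial_aY_a(y)\mrd y\mrd a\;.
\]
Given $(Y_a,b)$, the inner integral is a centred Gaussian variable. Its variance has the same law as the double integral in the statement. Minkowski's inequality completes the proof.
\end{proof}

The second inequality is a crude version of the theorem of Benjamini, Kalai and Schramm \cite{BKS99}; see \cite{KMS14} for the Gaussian setting. The random partition in the proof is due to Talagrand \cite{Tal96}.

\begin{lemma}\label{lem:BKS}
Let $F$ be a function of countably many independent standard Gaussians $\zeta_i$, continuously differentiable in each of them, with $|F|\le1$. Then, uniformly in $j\ge1$,
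\[
\|\Pi_jF\|_{L^2}^2\lesssim4^j\Big(\sum_i(\E|\partial_iF|)^2\Big)^{1/2}\;.
\]
\end{lemma}

\begin{proof}
For a set $S$ of indices and $i\in S$, let $h_i=\E[F\mid\zeta_i,\zeta_{S^c}]-\E[F\mid\zeta_{S^c}]$. This is the sum of the Hermite components of $F$ whose set of variables meets $S$ exactly in $\{i\}$. In particular, $\sum_i\|h_i\|_{L^2}^2\le1$. The rotation argument above, applied to the single variable $\zeta_i$, gives $\|h_i\|_{L^1}\lesssim\E|\partial_iF|$.

On the $j$-th chaos, hypercontractivity \cite{Jan97} gives $\|\cdot\|_{L^4}\le3^{j/2}\|\cdot\|_{L^2}$. By duality and H\"older's inequality,
\[
\|\Pi_jh_i\|_{L^2}^2\le3^j\|h_i\|_{L^{4/3}}^2\le3^j\|h_i\|_{L^1}\|h_i\|_{L^2}\;.
\]
Hence $\sum_{i\in S}\|\Pi_jh_i\|_{L^2}^2\lesssim3^j(\sum_i(\E|\partial_iF|)^2)^{1/2}$ by Cauchy--Schwarz. Now let $S$ contain each index independently with probability $1/j$. The variables of a Hermite component of degree $j$ meet $S$ in exactly one point with probability at least $1/(ej)$. Averaging over $S$ and using $j3^j\lesssim4^j$ gives the claim.
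\end{proof}

\end{document}
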